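\documentclass[11pt]{article}
\usepackage[body={16.6cm,23cm}]{geometry}
\usepackage{amsmath,amssymb,bm}
\usepackage{cite}

\newcommand{\ii}{\mathsf{i}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Sw}{\mathcal{S}}
\newcommand{\G}{\bm{\Gamma}}
\newcommand{\x}{\bm{x}}
\newcommand{\ba}{\bm{a}}
\newcommand{\bb}{\bm{b}}
\newcommand{\be}{\bm{e}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\begin{center}
{\Large\bf A short proof of the star-triangle relation\\[2mm]
with gamma function weights}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1cm}

\begin{abstract}
We give an elementary proof of the star-triangle relation for Kels's
Ising-type model, in which each spin has a real and an integer component.
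The ratio of the two sides is shown to be periodic in the integer
components. It therefore equals its limit at large spins, and this limit
reduces to a Gaussian integral. The proof uses no residues, no
hypergeometric summation and no elliptic or hyperbolic beta integral. It
also yields the general six-parameter complex beta integral.
\end{abstract}

\newpage

The transfer matrices of a planar Ising-type model commute when its edge
weights obey the star-triangle relation \cite{Bax82}. For continuous spins
this relation is an exact evaluation of an integral of beta type. The master
solution of Bazhanov and Sergeev \cite{BS12}, for example, corresponds to
Spiridonov's elliptic beta integral \cite{Spi01}. In 2013 Kels \cite{Kel14}
found a solution with spins in $\R\times\Z$, whose weights are positive and
involve only the Euler gamma function.

Although these weights are elementary, the known derivations of the relation
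are not. Kels reached it as a formal limit of the hyperbolic beta integral,
following \cite{BMS08}, and later as a limit of a lens elliptic identity
\cite{Kel15}. Sarkissian and Spiridonov \cite{SS20} obtained a six-parameter
extension, also from the hyperbolic beta integral. The closest work to ours is
the direct proof of Derkachov and Manashov \cite{DM20}. They expand a
multiple integral in residues, sum the resulting series by a multiple
hypergeometric summation theorem, and combine the terms by a trigonometric
identity of Gustafson. The relation then appears as a residue of the
two-fold integral at the boundary of its domain of convergence. A
four-parameter relative was evaluated by Neretin \cite{Ner18} with the
Plancherel theorem for an index transform. Here we use one telescoping
identity, in the manner of \cite{WZ92,Spi07}, to show that the ratio of the
star to the triangle has period $2$ in each integer spin. We then send these
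spins to infinity. The only facts about $\Gamma$ that we need are Euler's
integral and the recurrence, reflection, duplication and Stirling formulae.

Let $\x=(x,n)\in\R\times\Z$ denote a spin, and let a sign $\pm$ in the
argument of a function denote the product over both signs. For $0<\beta<1$
the Boltzmann weights are\footnote{The single-spin weight is printed in
\cite{Kel14} with $1/2\pi$ in place of $1/4\pi$. This misprint was corrected
in \cite{Kel15}, and the proof below confirms the value $1/4\pi$.}
\begin{equation}\label{weights}
\begin{gathered}
\Sw(x,n)=\frac{x^2+n^2}{4\pi}\,,\\[1mm]
\W_\beta(x,n\,|\,y,m)=
\frac{\Gamma(\frac{1+\beta}2)}{\Gamma(\frac{1-\beta}2)}\,
\frac{\Gamma(\frac{1-\beta}2\pm\frac{\ii(x+y)-(m+n)}2)\,
      \Gamma(\frac{1-\beta}2\pm\frac{\ii(x-y)-(m-n)}2)}
     {\Gamma(\frac{1+\beta}2\pm\frac{\ii(x+y)+(m+n)}2)\,
      \Gamma(\frac{1+\beta}2\pm\frac{\ii(x-y)+(m-n)}2)}\,.
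\end{gathered}
\end{equation}
We shall prove that, for all spins $\x_1,\x_2,\x_3$ and all positive
$\beta_1,\beta_2,\beta_3$ with $\beta_1+\beta_2+\beta_3=1$,
\begin{equation}\label{str}
\sum_{n\in\Z}\int_{\R}dx\;\Sw(\x)\prod_{j=1}^3\W_{1-\beta_j}(\x_j\,|\,\x)
=\W_{\beta_1}(\x_2\,|\,\x_3)\,\W_{\beta_2}(\x_1\,|\,\x_3)\,
 \W_{\beta_3}(\x_2\,|\,\x_1)\,.
\end{equation}

It is convenient to work with pairs $\ba=(a,a')\in\C^2$ such that
$a-a'\in\Z$. A number $c$ stands for the pair $(c,c)$, and we put
$\be=(1,0)$, $\be'=(0,1)$ and $s(\ba)=\re(a+a')$. The gamma function of the
complex field \cite{GGR04} and its two basic properties are
\begin{equation}\label{gamma}
\G(\ba)=\frac{\Gamma(a)}{\Gamma(1-a')}\,,\qquad
\G(\ba+\be)=a\,\G(\ba)\,,\qquad
\G(a',a)=(-1)^{a-a'}\,\G(a,a')\,,
\end{equation}
the last being the reflection formula. Write $a-a'=n$ and $a+a'=s+\ii x$,
with $s$ and $x$ real. Using the last property when $n<0$, we get
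\begin{equation}\label{stirling}
\G(\ba)=(-1)^{\min(n,0)}\,
\frac{\Gamma(\frac s2+\zeta)}{\Gamma(1-\frac s2+\bar\zeta)}\,,
\qquad \zeta=\frac{|n|+\ii x}2\,,\qquad
|\G(\ba)|\sim|\zeta|^{s-1}\quad(\zeta\to\infty)\,.
\end{equation}
The asymptotic formula is Stirling's in the half-plane $\re\zeta\ge0$, and it
is uniform for bounded $s$. For fixed $n$ we also see that $\G(\ba)$ is
holomorphic in $a+a'$ when $s>0$, and is non-zero when $0<s<2$.

To a spin $(x,n)$ attach the pair
$\bu=(u,u')=(\frac{\ii x+n}2,\frac{\ii x-n}2)$, so that
$-uu'=|u|^2=(x^2+n^2)/4$. For $0<t<1$ let $w_t(u)=|\G(\frac t2+\bu)|^2$. By
\eqref{stirling} this function is even in $x$ and in $n$, and
\begin{equation}\label{w}
\G(\tfrac t2\pm\bu)=(-1)^n\,w_t(u)\,,\qquad
w_t(u)\sim|u|^{2t-2}\quad(u\to\infty)\,,\qquad
w_t(u)\le C\,(1+|u|)^{2t-2}\,.
\end{equation}
The two spin-dependent quotients in \eqref{weights} equal
$\G(\frac{1-\beta}2\pm\bv)$, with $\bv$ attached to $(x+y,-m-n)$ and to
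$(x-y,n-m)$ respectively. Their signs cancel, and so
\begin{equation}\label{Ww}
\W_\beta(\x_1\,|\,\x_2)=
\frac{\Gamma(\frac{1+\beta}2)}{\Gamma(\frac{1-\beta}2)}\;
w_{1-\beta}(u_1\pm u_2)\,.
\end{equation}

For six pairs $A=(\ba_1,\dots,\ba_6)$ with all $s(\ba_k)>0$, define
\begin{equation}\label{IR}
P_A(\bu)=\prod_{k=1}^6\G(\ba_k\pm\bu)\,,\qquad
I(A)=\sum_{n\in\Z}\int_\R|u|^2P_A(\bu)\,dx\,,\qquad
R(A)=\prod_{j<k}\G(\ba_j+\ba_k)\,.
\end{equation}
Call such an $A$ \emph{balanced} if $\sum_k\ba_k=(1,1)$, and in that case put
$J(A)=I(A)/R(A)$. The balanced $A$ fall into components, labelled by the
integers $\ell_k=a_k-a_k'$, whose sum is zero. On each component the
coordinates $\sigma_k=a_k+a_k'$ fill the convex domain $\re\sigma_k>0$ of the
hyperplane $\sum_k\sigma_k=2$. There $|u|^2P_A=O(|u|^{-6})$ locally uniformly
in $A$, by \eqref{stirling}, and $R\ne0$ because $0<s(\ba_j+\ba_k)<2$. Hence
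$J$ is holomorphic on each component.

The star-triangle relation corresponds to the balanced choice
\begin{equation}\label{phys}
\ba_{2j-1}=\tfrac12\beta_j+\bu_j\,,\qquad
\ba_{2j}=\tfrac12\beta_j-\bu_j\,,\qquad j=1,2,3\,.
\end{equation}
With $\{j,k,l\}=\{1,2,3\}$, formula \eqref{w} gives
\begin{equation}\label{IRphys}
I=\sum_{n\in\Z}\int_\R|u|^2\prod_{j=1}^3w_{\beta_j}(u\pm u_j)\,dx\,,\qquad
R=\prod_{j=1}^3\frac{\Gamma(\beta_j)}{\Gamma(1-\beta_j)}\,
w_{1-\beta_j}(u_k\pm u_l)\,.
\end{equation}
Let $K=\prod_j\Gamma(1-\frac{\beta_j}2)/\Gamma(\frac{\beta_j}2)$. By
\eqref{Ww} the left side of \eqref{str} is $KI/\pi$. The right side is $2KR$,
because $\prod_j2^{1-2\beta_j}=2$ and, by the duplication formula,
\[
\frac{\Gamma(\frac{1+\beta}2)}{\Gamma(\frac{1-\beta}2)}\,
\frac{\Gamma(1-\beta)}{\Gamma(\beta)}
=2^{1-2\beta}\,\frac{\Gamma(1-\frac\beta2)}{\Gamma(\frac\beta2)}\,.
\]
Thus \eqref{str} is the statement that $J=2\pi$ at the points \eqref{phys}.

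The first step is to show that, for balanced $A$,
\begin{equation}\label{shift}
J(\ba_1,\ba_2,\ba_3,\dots,\ba_6)=J(\ba_1-\be,\ba_2+\be,\ba_3,\dots,\ba_6)
\qquad\text{if}\quad s(\ba_1)>1\,.
\end{equation}
Let $B=(\bb_1,\dots,\bb_6)=(\ba_1-\be,\ba_2,\dots,\ba_6)$, so that all
$s(\bb_k)>0$, $\sum_ks(\bb_k)=1$ and $\sum_kb_k=0$. The last condition removes
the term $u^5$ from the odd polynomial
\begin{equation}\label{q}
\prod_{k=1}^6(b_k+u)-\prod_{k=1}^6(b_k-u)=2u\,q(u^2)\,,
\end{equation}
and therefore $q$ has degree at most one. Setting $u=b_j$ shows that
$q(b_j^2)=\prod_{k\ne j}(b_j+b_k)$, by continuity also when $b_j=0$. Now
consider
\[
F(\bu)=u'\prod_{k=1}^6\G(\bb_k+\bu)\,\G(\bb_k+\be-\bu)\,.
\]
By \eqref{gamma} we have $F(\bu)=u'P_B(\bu)\prod_k(b_k-u)$ and
$F(\bu+\be)=u'P_B(\bu)\prod_k(b_k+u)$, whence
\begin{equation}\label{telescope}
F(\bu+\be)-F(\bu)=2uu'\,q(u^2)\,P_B(\bu)\,.
\end{equation}
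Adding $\be$ to $\bu$ replaces $(x,n)$ by $(x-\ii,n+1)$. In the strip
$-1\le\im x\le0$ we have $0\le s(\bu)\le1$, so all twelve arguments in $F$
have $s>0$, and $F$ is holomorphic in $x$. By \eqref{stirling} its $k$-th
factor is $O(|u|^{2s(\bb_k)-1})$, so $F=O(|u|^{-3})$ uniformly in the strip.
We may therefore move the contour and shift $n$, and the left side of
\eqref{telescope} vanishes when summed and integrated. This gives
\begin{equation}\label{moment}
\langle q(u^2)\rangle=0\,,\qquad\text{where}\quad
\langle f\rangle=\sum_{n\in\Z}\int_\R f\,|u|^2P_B(\bu)\,dx\,.
\end{equation}
Here $P_B=O(|u|^{-10})$, so $\langle1\rangle$ and $\langle u^2\rangle$
converge absolutely. The two sides of \eqref{shift} are $J(B_1)$ and $J(B_2)$,
where $B_j$ is $B$ with $\be$ added to $\bb_j$. By \eqref{gamma},
\[
I(B_j)=\langle b_j^2-u^2\rangle\,,\qquad R(B_j)=q(b_j^2)\,R(B)\,.
\]
Since $q$ has degree at most one,
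$q(b_2^2)(b_1^2-u^2)-q(b_1^2)(b_2^2-u^2)=(b_1^2-b_2^2)\,q(u^2)$. Hence
\eqref{moment} gives $R(B_2)I(B_1)=R(B_1)I(B_2)$, which is \eqref{shift}.

The second step turns \eqref{shift} into a periodicity. Exchange $a_k$ with
$a_k'$ for all $k$, and replace $n$ by $-n$. By \eqref{gamma} this multiplies
$P_A$ by $(-1)^{2\sum\ell_k}=1$ and $R$ by $(-1)^{5\sum\ell_k}=1$, so $J$ is
unchanged. Thus \eqref{shift} also holds with $\be'$ in place of $\be$. By
symmetry, both versions hold for any two of the six parameters. Suppose that
$s(\ba_1)>1$, and move $\be$ from the first parameter to the second. The
second now has $s>1$, so we may move $\be'$ from it to the first. The result
is
\begin{equation}\label{period}
J(\ba_1,\ba_2,\ba_3,\dots,\ba_6)
=J\bigl(\ba_1-(1,-1),\,\ba_2+(1,-1),\,\ba_3,\dots,\ba_6\bigr)\,.
\end{equation}
This shift does not change any $\sigma_k$. Both sides are therefore
holomorphic on the same convex domain, and they agree on its non-empty open
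subset $\re\sigma_1>1$. So \eqref{period} holds for all balanced $A$. Applied
to $\ba_{2j}$ and $\ba_{2j-1}$ in \eqref{phys}, it says that $J$ is invariant
under $u_j\mapsto u_j+1$, that is, under $n_j\mapsto n_j+2$.

Now replace $u_j$ by $u_j+jN$ for $j=1,2,3$, where $N$ is a positive integer,
and write $I_N$ and $R_N$ for the quantities \eqref{IRphys}. We have shown that
$J=I_N/R_N$ for every $N$, so we may let $N\to\infty$. With $z_j=j^2$, formula
\eqref{w} gives
\begin{equation}\label{Rlim}
N^4R_N\;\longrightarrow\;T=\prod_{j=1}^3
\frac{\Gamma(\beta_j)}{\Gamma(1-\beta_j)}\,|z_k-z_l|^{-2\beta_j}\,.
\end{equation}
For $z\in\C$ let $[z]$ be $z$ with its real part rounded down to $\frac12\Z$,
and let $d^2z$ be Lebesgue measure. Then
$\sum_n\int f(u)\,dx=4\int_\C f([z])\,d^2z$. Putting $z=Nv$, we obtain
\[
N^4I_N=4\int_\C\Bigl|\frac{[Nv]}N\Bigr|^2\,\prod_{j=1}^3\prod_{\epsilon=\pm1}
N^{2-2\beta_j}\,w_{\beta_j}\bigl([Nv]+\epsilon(u_j+jN)\bigr)\;d^2v\,.
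\]
The argument of $w_{\beta_j}$ differs from $N(v+\epsilon j)$ by at most
$|u_j|+\frac12$. By \eqref{w}, the corresponding factor tends to
$|v+\epsilon j|^{2\beta_j-2}$ for $v\neq-\epsilon j$. It is also bounded by
this limit times a constant independent of $N$ and $v$. The integrand is thus
dominated by $C(1+|v|)^2\prod_j|v^2-z_j|^{2\beta_j-2}$. This function is
integrable, since its six singular points are distinct, their exponents
exceed $-2$, and it is $O(|v|^{-6})$ at infinity. Dominated convergence and
the two-to-one substitution $z=v^2$ give
\begin{equation}\label{Ilim}
N^4I_N\;\longrightarrow\;
4\int_\C|v|^2\prod_{j=1}^3|v^2-z_j|^{2\beta_j-2}\,d^2v
=2\int_\C\prod_{j=1}^3|z-z_j|^{2\beta_j-2}\,d^2z\,.
\end{equation}

The last integral is the classical conformal one \cite{DPP71,Sym72}, and its
value is $\pi T$. We recall the standard computation. Write each factor as
$\Gamma(1-\beta_j)^{-1}\int_0^\infty t_j^{-\beta_j}e^{-t_j|z-z_j|^2}dt_j$ and
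perform the Gaussian integral over $z$. All integrands are positive, and the
result is
\[
\frac{\pi}{\prod_j\Gamma(1-\beta_j)}\int_{\R_+^3}
\frac{1}{t_1+t_2+t_3}\prod_{j=1}^3t_j^{1-\beta_j}\,e^{-r_j|z_k-z_l|^2}\,
\frac{dt_j}{t_j}\,,\qquad r_j=\frac{t_kt_l}{t_1+t_2+t_3}\,.
\]
The map $t\mapsto r$ is a bijection of $\R_+^3$, with inverse $t_j=Q/r_j$,
where $Q=r_1r_2+r_2r_3+r_3r_1$. In logarithmic coordinates the inverse has
Jacobian matrix $(\theta_k-\delta_{jk})$, where
$\theta_k=\partial\log Q/\partial\log r_k$. Since $\sum_k\theta_k=2$, the
eigenvalues are $1,-1,-1$, and so $\prod_jdt_j/t_j=\prod_jdr_j/r_j$. Moreover
$t_1+t_2+t_3=Q^2/(r_1r_2r_3)$, so that
$(t_1+t_2+t_3)^{-1}\prod_jt_j^{1-\beta_j}=\prod_jr_j^{\beta_j}$. The integral
now splits into three Euler integrals, and the value $\pi T$ follows. By
\eqref{Rlim} and \eqref{Ilim} we conclude that $J=2\pi$. This proves the
star-triangle relation \eqref{str}.

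The six-parameter identity of \cite{DM20,SS20} follows at once. Take
$n_1=n_2=n_3=0$ in \eqref{phys}. Then $\beta_1,\beta_2,x_1,x_2,x_3$ are
complex affine coordinates on the component $\ell_1=\dots=\ell_6=0$, and
$J=2\pi$ on an open set of their real values. Hence $J=2\pi$ on this whole
component. Relation \eqref{shift} carries this value to an open subset of any
component obtained by lowering one $\ell_j$ and raising another by one, and
so to all of that component. These moves connect all components. Thus, for
every balanced $A$,
\begin{equation}\label{six}
\frac1{8\pi}\sum_{n\in\Z}\int_\R(x^2+n^2)\prod_{k=1}^6\G(\ba_k\pm\bu)\,dx
=\prod_{1\le j<k\le6}\G(\ba_j+\ba_k)\,.
\end{equation}
The same proof gives the version of \eqref{six} in which $n$ and all $\ell_k$
lie in $\Z+\frac12$, because the arguments of $\G$ are still pairs with integer
difference. In that case $I$ and $R$ in \eqref{IRphys} both acquire a factor
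$-1$, real parts are rounded to $\frac14+\frac12\Z$, and the continuation
starts from $n_1=n_2=n_3=\frac12$.

\section*{Acknowledgments}
Several ingredients are borrowed. Proving a beta integral by telescoping its
integrand is the method of Wilf and Zeilberger \cite{WZ92}. It was applied to
the elliptic beta integral by Spiridonov \cite{Spi07} and to its lens version
by Kels \cite{Kel15}, and \eqref{telescope} is an identity of that kind.
Difference operators acting separately on $u$ and $u'$ appear in
\cite{Ner18}. Derkachov and Manashov \cite{DM20} observed that integrals of
this type become integrals over the plane in a quasi-classical limit. The
step that we have not found in the literature is to combine two opposite
shifts into the periodicity \eqref{period}, which makes that limit exact and
turns it into a proof.

\end{document}
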